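# Nanoscale Field-Effect Transistors: The Shortest Screening Length and the Largest Voltage Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the shortest electrostatic screening length $\lambda_*$ that a MOSFET of given cross-section can have when its gate insulator is an arbitrary mixture of materials with dielectric constants in a given range. In the subthreshold thermionic regime, the largest voltage gain at channel length $L$ equals $\exp(L/2\lambda_*)$ up to a bounded factor. For dual-gate transistors $\lambda_*$ follows from an elementary equation, and the optimal insulator consists of two materials joined along a fine sawtooth. At sufficient dielectric contrast, it surpasses the limit that the physical thickness imposes on every homogeneous isotropic insulator. For a 1.5-nm silicon channel and a 2.5-nm insulator, a gain that requires $L\approx10$ nm with SiO$_2$ is reached at 6.3 nm with dielectric constants 4 and 25, and at 4.3 nm with 4 and 80.

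---

The industrial roadmap [1] expects the gate length of logic transistors to level off near 12 nm. This is close to the estimate of Pikus and Likharev [2], who found that a ballistic dual-gate Si/SiO$_2$ MOSFET loses its voltage gain at $L\sim10$ nm, and regarded their structure as nearly optimal. Later calculations, with two-dimensional electrostatics, tunneling and a thinner oxide, gave a gain of about 5 at 8 nm [3] and of about 1 at 5 nm [4].

The gain is governed by the screening (scale) length $\lambda$, which is known exactly for homogeneous isotropic insulators [5,6]. Raising the dielectric constant helps only up to a point: a planar film of thickness $t$ always has $\lambda>2t/\pi$. For very thin channels $\lambda$ is therefore considered to be fixed by the physical thickness alone [7]. Interfacial layers and other gate stacks can reduce the fringing fields [8,9], but these studies compare particular structures, and we know of no optimum over all of them. The purpose of this work is to find that optimum and a structure that attains it.

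We borrow two mathematical ideas: laminates as extremal composites in eigenvalue problems [10,11], and Moser's logarithmic test function [12]. Decay estimates for inhomogeneous strips, optimal for constant coefficients, were given in Ref. 13. Reference 14 solved a related extremal problem for the Hölder exponent in the plane.

In our model the gate is the surface of an infinite cylinder with axis $x$. Its cross-section $\omega$ is a bounded Lipschitz domain with coordinate $r$. For a nanowire or nanosheet, $\omega$ is two-dimensional. For a dual gate it is the interval $|z|<d$, the channel thickness is $2s$, and $t=d-s$.

The undoped channel has dielectric constant $\kappa_s$, occupies $|x|<L/2$, and has a fixed cross-section containing $|r|<s$. Source and drain are equipotential bodies in $x\le-L/2$ and $x\ge L/2$ that cover the ends of the channel. We call them *tall* if they cover all of $\omega$. The insulator has an arbitrary measurable dielectric constant, or *pattern*, with $\kappa_-\le\kappa(x,r)\le\kappa_+$.

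Below threshold the mobile charge is negligible. The potential is then a combination of the bounded solutions $u_s,u_d,u_g$ of

$$\nabla\cdot(\kappa\nabla u)=0 \tag{1}$$

that equal 1 on the source, drain and gate, respectively, and 0 on the other electrodes. We write $U=u_s+u_d=1-u_g$.

Let the gate voltage, counted from flat band, be $V_g=-a<0$, and let the drain voltage be $V\gg k_BT/e$. The electron energy on the axis is $e[a-h(x)]$, where

$$h(x)=a\,u_s(x,0)+(a+V)\,u_d(x,0).$$

As in Ref. 2, the current is set by the top of this barrier, located at a minimum $x_0$ of $h$. Hence the voltage gain is

$$G_V=\left|\frac{dV}{dV_g}\right|_{I=\rm const}=\frac{u_g(x_0,0)}{u_d(x_0,0)}. \tag{2}$$

Our main result is that, for all sufficiently large $L$,

$$c\,e^{L/2\lambda_*}\le\sup_{\rm patterns}G_V\le C\,e^{L/2\lambda_*}, \tag{3}$$

with $\lambda_*$ defined after Eq. (7). Here and below, $c$ and $C$ denote positive constants that depend only on the cross-section, $\kappa_s$, $\kappa_\pm$ and $V/a$.

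To state the result for a dual gate, put

$$\Sigma=\kappa_++\kappa_-,\qquad g=\sqrt{\kappa_+\kappa_-},\qquad b=\sqrt{\kappa_-/\kappa_+}.$$

Then $p=1/\lambda_*$ is the root in $(0,\pi/2s)$ of

$$pt=\frac{\Sigma}{g+\kappa_s\tan ps}-b+\arctan b, \tag{4}$$

provided that $\kappa_-^2/g\le\kappa_s\tan ps\le\kappa_+^2/g$. Equation (16) covers the remaining cases.

Suppose in addition that the contacts are tall and the patterns are even in $x$ and in $z$. In the limit $V/a\to0$, the bounds then become explicit and hold for *every* $L$:

$$2\left[\frac{\cosh(L/2\lambda_*)}{A}-1\right]\le\sup G_V\le2\left[e^{L/2\lambda_*}-1\right]. \tag{5}$$

The constant $A$ is given in Eq. (14).

To construct $\lambda_*$, consider fine alternating layers of the two extreme materials, stacked along $x$. Let the fraction $\theta(r)\in[0,1]$ of $\kappa_+$ vary over the cross-section. The effective dielectric constants across and along the channel are

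$$\kappa_\perp=\theta\kappa_++(1-\theta)\kappa_-,\qquad\frac1{\kappa_\parallel}=\frac\theta{\kappa_+}+\frac{1-\theta}{\kappa_-}. \tag{6}$$

Inside the channel both equal $\kappa_s$. The slowest mode of this medium is $f(r)e^{-px}$, where $f$ is the positive, bounded ground state of

$$-\nabla\cdot(\kappa_\perp\nabla f)=p^2\kappa_\parallel f,\qquad f|_{\partial\omega}=0,\qquad\int_\omega\kappa_\parallel f^2=1. \tag{7}$$

We define $1/\lambda_*=\max_\theta p[\theta]$.

The maximum exists. Since $\kappa_\perp$ is linear and $\kappa_\parallel$ is convex in $\theta$, the form

$$Q_q(\theta,v)=\int_\omega(\kappa_\perp|\nabla v|^2-q^2\kappa_\parallel v^2)$$

is concave in $\theta$. The condition $p[\theta]\ge q$ means that $Q_q\ge0$ for all test functions $v$. It therefore defines a closed, bounded, convex subset of $L^2$, which is weakly compact. For $q<\sup p$ these sets are nested and nonempty, so they have a common point.

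The ground state is nondegenerate, and first-order perturbation theory gives

$$\delta p^2=(\kappa_+-\kappa_-)\int D\,\delta\theta,\qquad D=|\nabla f|^2-\frac{p^2\kappa_\parallel^2f^2}{g^2}.$$

At a maximum, therefore, almost everywhere in the insulator,

$$D\le0\ \text{ where }\theta<1,\qquad D\ge0\ \text{ where }\theta>0. \tag{8}$$

Conversely, Eq. (8) and concavity give $Q_p(\theta',f)\le Q_p(\theta,f)=0$ for every $\theta'$. Thus Eq. (8) is also sufficient for a global maximum.

We now show that no pattern, laminated or not, screens faster. Let $\theta,p,f$ be optimal, and consider at each point the convex function

$$\mathcal E(\kappa)=\kappa|\nabla f|^2+\frac{p^2\kappa_\parallel^2f^2}{\kappa}.$$

Its maximum on $[\kappa_-,\kappa_+]$ is at an endpoint, and $\mathcal E(\kappa_+)-\mathcal E(\kappa_-)=(\kappa_+-\kappa_-)D$. By Eq. (8), this maximum equals

$$\theta\mathcal E(\kappa_+)+(1-\theta)\mathcal E(\kappa_-)=\kappa_\perp|\nabla f|^2+p^2\kappa_\parallel f^2.$$

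In the channel, $\mathcal E(\kappa_s)$ equals the same expression. Integrating and using Eq. (7), we obtain for **every cross-section of every pattern**

$$\int_\omega\left[\kappa|\nabla f|^2+\frac{p^2\kappa_\parallel^2f^2}{\kappa}\right]\le2p^2. \tag{9}$$

Let $u>0$ be a solution or supersolution of Eq. (1), and put $w=-\ln u$. Testing the equation with $\varphi^2/u$, where $\varphi$ has compact support, and completing the square gives

$$\int\kappa|\nabla\varphi+\varphi\nabla w|^2\le\int\kappa|\nabla\varphi|^2. \tag{10}$$

By approximation and Fatou's lemma we may take $\varphi=f(r)\eta(x)$. Let $\eta=1$ on an interval $[x_1,x_2]$ within $|x|\le L/2-s$, and let it fall linearly to zero over a distance $s/2$ on either side. Keeping only the $x$ component on the left, we find

$$\int\kappa f^2w_x^2\le\int\kappa|\nabla f|^2+C,$$

with both integrals taken over $[x_1,x_2]\times\omega$. We combine this with Eq. (9) and the elementary inequality

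$$2p\,\kappa_\parallel f^2|w_x|\le\kappa f^2w_x^2+p^2\kappa_\parallel^2f^2/\kappa.$$

The result is

$$\int_{x_1}^{x_2}\!\!\int_\omega\kappa_\parallel f^2|w_x|\le p(x_2-x_1)+C. \tag{11}$$

Thus the weighted mean $m(x)=\int_\omega\kappa_\parallel f^2w$ changes by at most $p(x_2-x_1)+C$ over the interval.

To pass from this mean to the barrier top, we use three standard properties of positive solutions of Eq. (1) that vanish on the gate. They hold for $|x|\le L/2-s$, with constants independent of the pattern.

(i) Harnack's inequality [12] bounds the oscillation of $w$ on any ball whose double lies in the domain. A chain of such balls gives $|w(x,r)-w(x,0)|\le C[1+|\ln{\rm dist}(r,\partial\omega)|]$. Hence $|m(x)-w(x,0)|\le C$.

(ii) The Carleson estimate [15] gives $\sup_ru(x,r)\le Cu(x,0)$.

(iii) The quantity $M(x)=\sup_ru_s(x,r)$ decreases by at least a fixed factor over a fixed distance, and likewise for $u_d$ in the opposite direction. Indeed, beyond the plane $x$ the function $M(x)-u_s$ is nonnegative by the maximum principle. It exceeds $M(x)/2$ near the gate by boundary Hölder continuity [16], and Harnack's inequality carries a lower bound across the section.

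Within a distance $s$ of the drain, $u_d(x,0)\ge c$. This follows by comparison with the harmonic function in the last $2s$ of the cylinder $|r|<s$ that equals 1 on the drain face and 0 on the rest of the boundary. Equation (11) and (i) now give $u_d(x,0)\ge ce^{-pL/2}$ for $x\ge0$. The same holds for $u_s$ at $x\le0$, so that

$$\gamma\equiv\min_xU(x,0)\ge ce^{-pL/2}. \tag{12}$$

If $x_0\ge0$, the upper bound in Eq. (3) follows at once from Eq. (2). Suppose that $x_0<0$. For large $L$ we have $x_0>-L/2+s$, because $h\ge ca$ near the source, whereas $h(0)/a$ is small by (iii). By (ii) and (iii), there is a fixed $\ell$ such that $u_s(x_0+\ell,0)\le u_s(x_0,0)/2$. Applying Harnack's inequality to $u_d$, we get

$$h(x_0)\le h(x_0+\ell)\le\tfrac12h(x_0)+C(a+V)\,u_d(x_0,0).$$

Since $h(x_0)\ge a\gamma$, this gives $u_d(x_0,0)\ge c\gamma$ and completes the upper bound.

For tall contacts the constant in Eq. (11) can be removed. Take $u=U$ and continue it as 1 into the contacts, which makes it a supersolution. Let $\eta=1$ along the whole channel. Inside the contacts $\nabla w=0$, so their contributions to the two sides of Eq. (10) cancel. Equation (11) then holds on $[-L/2,L/2]$ with $C=0$. Since $w=0$ at both ends, $m(0)\le pL/2$.

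For a dual gate with both mirror symmetries, $U$ is nondecreasing along the broken line from $(0,d)$ through $(0,0)$ to $(L/2,0)$. To see this, suppose that $P$ precedes $P'$ on the line and $U(P)>\mu>U(P')$. By the maximum principle, $P$ is joined to a contact by a path on which $U>\mu$, and $P'$ is joined to the gate by a path on which $U<\mu$. When reflected into the quadrant $x,z\ge0$, these paths must cross, which is impossible.

On the axis $U$ is analytic and nonconstant, so its only minimum is at $x=0$. This value is also the maximum over the middle cross-section, and hence

$$\gamma=U(0,0)\ge e^{-m(0)}\ge e^{-pL/2}. \tag{13}$$

As $V/a\to0$, the barrier top tends to the center, where $u_d=\gamma/2$. Thus $G_V=2(1/\gamma-1)$, and the upper bound in Eq. (5) follows.

We turn to the lower bounds. By the maximum principle, tall contacts give the largest $U$, so it is enough to treat them. In the medium (6), expand $U$ in the eigenfunctions of Eq. (7). The coefficient of mode $n$ carries the factor $\cosh(p_nx)/\cosh(p_nL/2)$, which is largest for $p_1=p$. The $L^2$ norm of $U$ over $|x|<s$ is therefore at most $Ce^{-pL/2}$. Since $U$ is harmonic in the channel, the mean value theorem gives $U(0,0)\le Ce^{-pL/2}$.

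Any tensor field of the form (6) is a homogenized limit of patterns of the two materials: solutions with fixed Lipschitz boundary values converge weakly in $H^1$ [10]. Inside the channel, where they are harmonic, they converge pointwise. Bracketing our stepwise boundary values between Lipschitz ones shows that $U(0,0)$ converges as well. So the last bound holds for a sufficiently fine two-material pattern.

For such a pattern, $h(x_0)\le h(0)\le(a+V)U(0,0)$. This implies $u_d(x_0,0)\le U(0,0)$ and, for large $L$, $u_g(x_0,0)\ge1/2$. Equation (3) is proved.

For a dual gate with tall contacts, the prefactor can be bounded explicitly in any medium that is even in $z$ and independent of $x$. Consider independent diffusions with generators $\partial_x^2$ and $\kappa_\parallel^{-1}\partial_z\kappa_\perp\partial_z$, both started at zero. Let $\tau_x$ and $\tau_z$ be the times at which they reach $|x|=L/2$ and $|z|=d$. Then

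$$U(0,0)=\Pr(\tau_z>\tau_x),\qquad\langle e^{-p^2\tau_x}\rangle=\frac1{\cosh(pL/2)}.$$

Also $\langle e^{-\sigma\tau_z}\rangle=1/F(d)$, where $F$ is the even solution of $(\kappa_\perp F')'=\sigma\kappa_\parallel F$ with $F(0)=1$. As a function of $\sigma$, $F(d)$ is entire of order $1/2$, and so equals $\prod_n(1+\sigma/p_n^2)$, taken over the even modes. Consequently $\tau_z$ is the sum of an exponential variable of rate $p^2$ and an independent variable $\tau'\ge0$, a known decomposition [17]. It follows that

$$1\le e^{p^2\tau}\Pr(\tau_z>\tau)\le\langle e^{p^2\tau'}\rangle\equiv A.$$

The middle expression tends to $A$ as $\tau\to\infty$, so $A$ is the amplitude of the lowest mode. Averaging over $\tau_x$ gives

$$\frac1{\cosh(pL/2)}\le U(0,0)\le\frac A{\cosh(pL/2)},\qquad A=f(0)\int_\omega\kappa_\parallel f. \tag{14}$$

Applied to the optimal medium, this proves the lower bound in Eq. (5).

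It remains to solve Eq. (8) for the dual gate. For $z>0$ put $y=-\kappa_\perp f'/(pf)$. Equation (7) becomes

$$y'=pH,\qquad H=\kappa_\parallel+y^2/\kappa_\perp,$$

with $y(s)=y_0=\kappa_s\tan ps$ and $y(d)=\infty$. The sign of $D$ is that of $gy-\kappa_\parallel\kappa_\perp$.

Condition (8) is therefore met by pure $\kappa_-$ for $y<\kappa_-^2/g$ and by pure $\kappa_+$ for $y>\kappa_+^2/g$. In these ranges $H=\kappa_-+y^2/\kappa_-$ and $H=\kappa_++y^2/\kappa_+$, respectively. In between we set $D=0$. Using $\kappa_\parallel=g^2/(\Sigma-\kappa_\perp)$, we find

$$\kappa_\perp=\frac{\Sigma y}{y+g},\qquad\kappa_\parallel=\frac{g(y+g)}\Sigma,\qquad H=\frac{(y+g)^2}\Sigma. \tag{15}$$

Hence $p=1/\lambda_*$ satisfies

$$pt=\int_{\kappa_s\tan ps}^\infty\frac{dy}{H(y)}. \tag{16}$$

The right side decreases to zero as $p\to\pi/2s$, so the root is unique. For $y_0$ in the middle range, the integral is that given in Eq. (4).

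In the middle range $d\kappa_\perp/dz=gp$, so $\theta$ is linear in $z$. The optimal insulator is thus a **sawtooth**. A continuous high-$\kappa$ film lines the gate and carries straight-sided teeth that taper toward the channel, with the low-$\kappa$ material between them. The teeth carry the gate field inward, while the gaps obstruct the longitudinal field of the drain. The mode $f$ is proportional to $\cos pz$ in the channel, linear in the teeth, and proportional to $\sin p(d-z)$ in the film, so $A$ is an elementary integral.

The same equation for $y$ gives the limits of unpatterned insulators. A homogeneous film obeys $\kappa_s\tan ps\,\tan pt=\kappa$ [5], whence $\lambda>2t/\pi$. For any symmetric planar stack, $H=\kappa+y^2/\kappa$ is smallest when $\kappa$ is as close to $y$ as allowed. For $\kappa_-\le y_0\le\kappa_+$, the best stack therefore has

$$pt=\frac\pi4+\frac12\ln\frac{\kappa_+}{\kappa_s\tan ps}. \tag{17}$$

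A stack gains only logarithmically from the dielectric contrast, whereas the sawtooth gains as its square root. In particular, as $s\to0$ Eq. (16) gives $\lambda_*=t/(b^{-1}-b+2\arctan b)$. For constants 4 and 25 this is $0.35t$, against $0.64t$ for every homogeneous film.

Table I applies these formulas to the dimensions of Ref. 2: $2s=1.5$ nm, $t=2.5$ nm and $\kappa_s=12$. We take $\kappa_-=4$ and $\kappa_+=25$ or 80, values representative of SiO$_2$, HfO$_2$ and TiO$_2$. Equation (4) gives $p=0.684$ and $1.092$ nm$^{-1}$, and Eq. (14) gives $A=1.45$ and $1.70$. In the first case the teeth are 1.94 nm high and cover 37% of the channel surface. We list $G_V=4$ because it is the gain for which SiO$_2$ requires about 10 nm.

**TABLE I.** Screening length, and channel length needed for a given gain, for symmetric devices with tall contacts at $V/a\to0$. All lengths are in nm. The inequalities follow from Eqs. (13) and (14).

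| Insulator | $\lambda$ | $L$ for $G_V=4$ | $L$ for $G_V=30$ |
|---|---|---|---|
| Homogeneous, $\kappa=4$ | 2.82 | $>9.9$ | $>19.5$ |
| Homogeneous, $\kappa=25$ | 1.83 | $>6.4$ | $>12.6$ |
| Homogeneous, any $\kappa$ | $>1.59$ | $>5.6$ | $>11.0$ |
| Any stack, 4–25 | 1.65 at best | $>5.8$ | $>11.4$ |
| **Sawtooth, 4 and 25** | **1.46** | $<6.3$ | $<11.3$ |
| Any pattern, 4–25 | 1.46 at best | $>3.2$ | $>8.1$ |
| Any stack, 4–80 | 1.29 at best | $>4.5$ | $>8.9$ |
| **Sawtooth, 4 and 80** | **0.92** | $<4.3$ | $<7.4$ |
| Any pattern, 4–80 | 0.92 at best | $>2.0$ | $>5.0$ |

The model leaves out several effects. The comparison is made at equal physical thickness, and the gate leakage still depends on the barrier heights of the materials. The sawtooth values are limits for a pitch much smaller than $t$, with a local dielectric response, and a real 2.5-nm film can only approximate them. Mobile charge and field penetration into the contacts are also omitted.

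Source-drain tunneling is significant in silicon at the shorter lengths in the table [3]. It cannot invalidate the upper bound in Eq. (5) in any model, such as the WKB approximation, where the current responds to a symmetric, positively weighted average of the axial potential, because $U\ge\gamma$ along the whole axis. It may, however, lower the gain actually attained. Because of tunneling, we also make no claim to reduce the separate 4-nm estimate of Ref. 2 for memory cells.

In conclusion, the screening length of a MOSFET has an exact minimum over all insulators with a given range of dielectric constants, for dual-gate, nanosheet and nanowire geometries alike. This minimum determines the largest subthreshold voltage gain up to a bounded factor. For the dual-gate cross-section behind the 10-nm logic limit, a sawtooth insulator shortens the screening length by a factor of 1.9 to 3.1, taking it below the limit of all homogeneous isotropic insulators. No other arrangement of the same materials can shorten it further.

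---

[1] *International Roadmap for Devices and Systems: More Moore* (IEEE, 2022).

[2] F. G. Pikus and K. K. Likharev, Appl. Phys. Lett. **71**, 3661 (1997); arXiv:cond-mat/9706026.

[3] Y. Naveh and K. K. Likharev, arXiv:cond-mat/9910258.

[4] V. A. Sverdlov, T. J. Walls, and K. K. Likharev, IEEE Trans. Electron Devices **50**, 1926 (2003).

[5] D. J. Frank, Y. Taur, and H.-S. P. Wong, IEEE Electron Device Lett. **19**, 385 (1998). Their scale length is $\pi\lambda$ in our notation.

[6] Q. Xie, J. Xu, and Y. Taur, IEEE Trans. Electron Devices **59**, 1569 (2012).

[7] S. V. Suryavanshi, C. D. English, H.-S. P. Wong, and E. Pop, arXiv:2105.10791.

[8] J. L. Autran *et al.*, "A simulation analysis of FIBL in decananometer Double-Gate MOSFETs with high-κ gate dielectrics" (2005), hal-01759455.

[9] M. Salmani-Jelodar *et al.*, arXiv:1502.06178.

[10] G. Allaire, *Shape Optimization by the Homogenization Method* (Springer, 2002), Chaps. 1 and 2, which present the theory of Murat and Tartar.

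[11] S. Cox and R. Lipton, Arch. Ration. Mech. Anal. **136**, 101 (1996).

[12] J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).

[13] C. O. Horgan and L. E. Payne, Arch. Ration. Mech. Anal. **124**, 277 (1993).

[14] L. C. Piccinini and S. Spagnolo, Ann. Scuola Norm. Sup. Pisa **26**, 391 (1972).

[15] L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa, Indiana Univ. Math. J. **30**, 621 (1981).

[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chap. 8.

[17] J. T. Kent, Z. Wahrscheinlichkeitstheorie verw. Geb. **52**, 309 (1980).
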